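\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\inv}{^{-1}}
\newcommand{\ku}{\mathcal}
\newcommand{\Homeo}{{\sf Homeo}}
\newcommand{\Diff}{{\sf Diff}}
\newcommand{\cost}{{\sf cost}}
\newcommand{\F}{\mathbb F}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\title{Strong Distortion for Open $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the open orientable $3$-manifolds whose groups of isotopically trivial homeomorphisms and diffeomorphisms are strongly distorted. This happens exactly when every finite graph can be isotoped to infinity, or when the manifold is a punctured spherical space form or a possibly punctured twisted line bundle. In all other cases, both groups contain an undistorted element. In particular, the theorem of Le Roux and Mann for $\mathbb R^3$ extends to every contractible open $3$-manifold, but fails for a simply connected one, namely, the connected sum of two Whitehead manifolds.
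\end{abstract}

\section{Introduction}

A {\em length function} on a group $G$ is a symmetric subadditive function $G\to[0,\infty)$ vanishing at the identity, and $G$ is {\em strongly bounded} if all its length functions are bounded \cite{Bergman}. Such a group is coarsely bounded in every group topology. For transformation groups, this is usually obtained from a more quantitative property. Namely, $G$ is {\em strongly distorted} if there are numbers $m$ and $w_1,w_2,\ldots$ so that, for every sequence $(f_n)$ in $G$, one can find $m$ elements of $G$ in which each $f_n$ is a word of length at most $w_n$. In this case, every $f\in G$ is also {\em distorted}, that is, the word length of $f^n$ is $o(n)$ in some finitely generated subgroup.

Let $\Homeo_0(W)$ and $\Diff_0(W)$ be the groups of homeomorphisms and $C^\infty$-diffeomorphisms of a manifold $W$ that are isotopic to the identity, with no restriction on supports. The group $\Homeo_0(S^n)$ is strongly distorted by work of D. Calegari, M. Freedman and Y. de Cornulier \cite{CF}, and F. Le Roux and K. Mann \cite{LM} proved the same for $\Homeo_0(\mathbb R^n)$ and $\Diff_0(\mathbb R^n)$. Their argument exploits the radial structure of $\mathbb R^n$, which leaves the following problem.

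\begin{question}\label{q1}
For which open manifolds $W$ are $\Homeo_0(W)$ and $\Diff_0(W)$ strongly distorted?
\end{question}

N. Vlamis \cite{Vlamis} has established strong distortion for the full homeomorphism groups of telescoping surfaces. For closed manifolds of dimension at least two, an infinite fundamental group is an obstruction \cite{CF,MR}, while the case of finite fundamental group is recorded as open in \cite{LM,Rosendal}. The quasimorphisms of L. B\"oke \cite{Boke} show that the projective plane is obstructed too. One may still hope that the fundamental group is the only source of obstructions.

\begin{question}\label{q2}
Is $\Homeo_0(W)$ strongly bounded whenever $W$ is simply connected?
\end{question}

We answer Question \ref{q1} for all orientable $3$-manifolds, with no tameness assumption, and thereby answer Question \ref{q2} in the negative. A {\em punctured collar} of a closed connected surface $S$ is a copy of $S\times[0,1]$ with finitely many open balls removed from its interior, where $S=S\times\{0\}$. A $3$-manifold $Y$ with boundary $S$ is a {\em trivial side} if every compact subset of $Y$ lies in a punctured collar of $S$ in $Y$.

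\begin{theorem}\label{thm:main}
Let $W$ be a connected, orientable, non-compact $3$-manifold without boundary and let $G$ be either $\Homeo_0(W)$ or $\Diff_0(W)$. Then the following are equivalent.
\begin{enumerate}
\item $G$ is strongly distorted,
\item $G$ is strongly bounded,
\item every element of $G$ is distorted,
\item either
\begin{enumerate}
\item every finite graph in $W$ can be isotoped off every compact set, or
\item $W$ is obtained by attaching a trivial side to $N$, where $N$ is a spherical space form minus an open ball or the twisted interval bundle over a closed non-orientable surface.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
If $W$ is a contractible open $3$-manifold, then $\Homeo_0(W)$ and $\Diff_0(W)$ are strongly distorted. If $W$ is the connected sum of two contractible open $3$-manifolds other than $\mathbb R^3$, then both groups contain undistorted elements.
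\end{corollary}

The positive part of Theorem \ref{thm:main} is reduced to moving an arbitrarily tangled family of disjoint arcs in a bounded number of steps. As arcs have codimension two, they cannot be passed through each other by general position. This difficulty is most serious for a spherical space form $M=S^3/\Gamma$, where we need two results of independent interest. Both refer to a decomposition of $M$ into small convex cells, constructed in Section \ref{sec:forests}. Its $2$-cells are called {\em faces} and its $i$-skeleton is denoted by $M^{(i)}$.

\begin{theorem}\label{thm:forests}
There is a constant $D$ with the following property. Suppose a finite graph in $M$ is the union of two forests $Y_1$ and $Y_2$ with finite intersection. Then there are two stars in $M\setminus M^{(1)}$, all of whose legs cross faces at most $D$ times, so that a single ambient isotopy carries $Y_1$ and $Y_2$ into any prescribed neighbourhoods of the respective stars.
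\end{theorem}

Here a {\em star} is a cone on a finite set. Theorem \ref{thm:forests} may be compared with the classical fact that every knot in $S^3$ has a diagram composed of two simple arcs, see \cite{BM}. We use it to speed up every sufficiently long isotopy of a link, which gives the following.

\begin{theorem}\label{thm:arcs}
There is a constant $L$ such that every finite union of disjoint arcs in $M\setminus M^{(0)}$ is carried into a single $3$-cell by a product of $L$ diffeomorphisms, each compactly supported in the open star of a cell of positive dimension.
\end{theorem}

\section{Background on length functions and arcs}

Arcs and surfaces are smooth, graphs are finite and tame, and an {\em arc system} is a finite union of disjoint arcs. We shall use the following without further comment: the Poincar\'e and spherical space form conjectures \cite{AFW}, approximation of homeomorphisms of $3$-manifolds by diffeomorphisms \cite{Munkres}, topological fragmentation and isotopy extension \cite{EK}, and the connectedness of the groups of compactly supported homeomorphisms and diffeomorphisms of $\mathbb R^2$ and $\mathbb R^3$, due to Alexander, Smale and Cerf. For a $3$-manifold $Y$ without boundary, $\ku D(Y)$ is the group of time-one maps of compactly supported smooth isotopies of $Y$.

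\begin{definition}
Given a length function $|\cdot|$ on $\ku D(Y)$, the {\em cost} of a compact set $X\subseteq Y$ is
$$
\cost(X)=\inf_V\;\sup_{f\in \ku D(V)}|f|,
$$
where $V$ ranges over the open neighbourhoods of $X$.
\end{definition}

Cost is monotone and, by conjugation,
\begin{equation}\label{eq:conj}
\cost(X)\leqslant \cost(gX)+2|g|.
\end{equation}
Similarly, if $X$ can be moved into every neighbourhood of $X'$ by elements of length at most $c$, then $\cost(X)\leqslant\cost(X')+2c$.

A diffeomorphism is {\em $\epsilon$-fine} if it is supported in a union of disjoint balls of diameter less than $\epsilon$. Suppose that sufficiently thin disjoint tubes or ribbons are narrowed towards their cores along their cross-sections. Covering the cores by two families of disjoint short intervals, we see that this is achieved by a product of two $\epsilon$-fine diffeomorphisms, however far the narrowing goes.

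\begin{lemma}\label{lem:tubes}
Let $\Delta\times[0,1]$ be embedded in $Y$, where $\Delta$ is a finite union of disjoint discs, and let $\epsilon>0$. Then $\Delta\times[0,1]$ is pushed vertically into $\Delta\times[1-\epsilon,1]$ by a product of three diffeomorphisms. Each of these is conjugate, by a product of two $\epsilon$-fine diffeomorphisms, to one supported arbitrarily close to a generic finite family of vertical segments, or to any small perturbation of this family.
\end{lemma}

\begin{proof}
Extend the product structure slightly and cover $\Delta$ by three families of disjoint small discs. Push upwards inside the tubes over slight enlargements of the discs of each family in turn. Then conjugate by narrowing the tubes.
\end{proof}

We next record the familiar procedure of piping the crossings of an arc off its end. Let $E\to\Sigma$ be a bundle over a surface with fibre $(-3,3)$ and structure group $\{\pm1\}$. Let $\alpha$ be an oriented arc system in $E$, at heights in $(-1,1)$, with generic projection $a_0$. Choose a total order $\prec$ on the points of $\alpha$ lying over double points, in which points further along an arc are smaller. List the double points as $v_1,\ldots,v_n$, with preimages $y_i\prec x_i$, so that $y_1\prec\cdots\prec y_n$.

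Suppose $a_{i-1}$ has been defined and has only the double points $v_i,\ldots,v_n$. Its terminal segment $t_i$ from $y_i$ onwards then has no double point after $v_i$. Let $R_i$ be a thin disc around $t_i$, whose boundary consists of a short chord of $a_{i-1}$ through $x_i$ and a detour around $t_i$. Replacing the chord by the detour, we obtain $a_i$. The final curve $a_n$ is embedded and contains all the $t_i$. Let $\alpha^+$ be any lift of $a_n$ to $E$.

\begin{lemma}\label{lem:piping}
Suppose $E\subseteq Y$ and that $|f|\leqslant c$ whenever $f\in \ku D(E)$ preserves every fibre or is sufficiently fine. Then, provided the $R_i$ are thin enough,
$$
\cost(\alpha)\leqslant 3\,\cost(\alpha^+)+14c.
$$
\end{lemma}

\begin{proof}
Choose $1<h_1<\cdots<h_n<2$. Trivialise $E$ over $R_i$ so that $x_i$ lies above $y_i$. Let $Q_i$ be the union of $R_i\times\{h_i\}$ and the vertical strip over the chord that joins it to $\alpha$. Since $v_i\notin R_j$ for $j<i$, the $Q_i$ are disjoint thin ribbons, and their cores project into $a_n$. By narrowing and then moving along the fibres, we find that $\cost(\bigcup Q_i)\leqslant\cost(\alpha^+)+6c$.

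A diffeomorphism $\phi$ supported arbitrarily close to $\bigcup Q_i$ pushes $\alpha$ across these ribbons. Then $\phi\alpha$ projects onto $a_n$, so $\cost(\phi\alpha)\leqslant\cost(\alpha^+)+2c$. Now apply \eqref{eq:conj}.
\end{proof}

\section{A criterion for strong distortion}

Let $W$ and $G$ be as in Theorem \ref{thm:main}. A {\em ball system} is a locally finite union of disjoint closed balls. Using a triangulation, fix four ball systems $B_0,\ldots,B_3$ whose interiors cover $W$, and call an element of $G$ {\em small} if it is supported in the interior of one of them. Within a given compact set, every sufficiently fine diffeomorphism is a product of four small ones.

For compact $C\subseteq W$, let $\|\cdot\|_C$ be the word length on $\ku D(W)$ with respect to the small diffeomorphisms together with $\ku D(W\setminus C)$. The diffeomorphisms supported in a fixed closed ball have bounded length, since one conjugation makes all of them small.

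We need the following result, due to D. Burago, S. Ivanov and L. Polterovich \cite{BIP} for closed manifolds and to K. Fukui, T. Rybicki and T. Yagasaki \cite{FRY} for open ones. {\em For every $3$-manifold $Y$ without boundary, each element of $\ku D(Y)$ is a product of a universally bounded number of diffeomorphisms supported in finite unions of disjoint balls.}

\begin{lemma}\label{lem:thin}
There is a universal constant $k_0$ with the following property. Suppose $f\in G$ is the time-one map of an isotopy with compact support in an open set $Y\subseteq W$. Then there are finitely many arc systems in $Y$ so that, for any neighbourhoods of any sufficiently small perturbations of them, $f$ is a product of $k_0$ factors with compact support in $Y$, each of which is either small or a diffeomorphism supported in one of these neighbourhoods.
\end{lemma}

\begin{proof}
By approximation and fragmentation, $f$ is the product of an element of $\ku D(Y)$ and four small elements. We may thus assume that $f$ is supported in a finite union of disjoint cubes. Applying Lemma \ref{lem:tubes} in the three coordinate directions, we shrink each cube into a tiny neighbourhood of a corner, using a bounded number of factors of the required kinds. This conjugates $f$ to a product of four small elements.
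\end{proof}

The next lemma adapts a commutator trick of A. Avila, as used in \cite{LM}.

\begin{lemma}\label{lem:balls}
If $a_1,a_2,\ldots\in G$ are supported in the interior of a ball system $B$, then there are six elements of $G$ in which each $a_n$ is a word of length at most $16n+8$.
\end{lemma}

\begin{proof}
Attach four proper rays to each ball of $B$, so that the rays are disjoint, form a locally finite family and otherwise avoid $B$. Translating along tubes around two of the rays at each ball, and then around the other two, we get $T,U\in G$ so that $B$ and the sets $T^jB$, $U^jB$, for $j\neq0$, together form a ball system.

By \cite[Theorem 1.18]{BIP}, every compactly supported diffeomorphism of $\mathbb R^3$ is a product of two commutators of such, and the same is classical for homeomorphisms. So $a_n=[b_n,c_n][b'_n,c'_n]$ with all entries supported in $B$. Setting $b=\prod_nT^nb_nT^{-n}$ and $c=\prod_nU^nc_nU^{-n}$, we have
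$$
[b_n,c_n]=[T^{-n}bT^n,\,U^{-n}cU^n],
$$
and the second commutator is treated likewise.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that, for every compact set $C\subseteq W$, the arc systems in $W$ have uniformly bounded $\|\cdot\|_C$-cost. Then $G$ is strongly distorted.
\end{proposition}

\begin{proof}
Let $f\in G$ and a compact set $C$ be given, and let $(f_t)$ be an isotopy from the identity to $f$. Exhaust $W$ by compact submanifolds containing $C$, whose boundaries are so far apart that their tracks under $(f_t)$ are disjoint from each other and from $C$. Isotopy extension gives an isotopy $(g_t)$ supported near these tracks and agreeing with $(f_t)$ near the boundaries. Thus $f=ghk$, where $k$ is the time-one map of a compactly supported isotopy, while $g$ and $h$ are locally finite products of such maps, with disjoint supports in $W\setminus C$.

By Lemma \ref{lem:thin} and our hypothesis, $k$ is a product of small elements and elements of $\ku D(W\setminus C)$, whose number is bounded in terms of $C$. Apply Lemma \ref{lem:thin} again to the latter elements, and simultaneously to all the pieces of $g$ and $h$. It follows that $f$ is a product of $m(C)$ factors, each of which is small or is supported arbitrarily close to a locally finite family of arcs in $W\setminus C$. Here $m(C)$ is independent of $f$ and the arcs may be perturbed.

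Now fix an exhaustion $(C_n)$ of $W$. Given a sequence $(f_n)$, apply the above to each pair $f_n,C_n$. The arcs obtained for all $n$ form a locally finite family. We perturb them to be disjoint and thicken them to a ball system $B_4$. Then $f_n$ is a product of $m(C_n)$ elements, each supported in one of $B_0,\ldots,B_4$. Listing these factors in order and applying Lemma \ref{lem:balls}, we obtain $30$ elements in which the length of $f_n$ is bounded in terms of $n$ alone.
\end{proof}

\section{The classification}

We begin with two sources of undistorted elements. If some length function on $G$ grows linearly along the powers of $f$, then $f$ is undistorted. The first construction is modelled on the subsurface projections of Masur and Minsky.

\begin{proposition}\label{prop:surface}
Suppose some graph $\Lambda\subseteq W$ cannot be isotoped off some closed orientable, possibly disconnected, surface $S\subseteq W$. Then $G$ has an unbounded length function and an undistorted element.
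\end{proposition}

\begin{proof}
Enlarging $\Lambda$, we may assume that the boundary $T$ of its regular neighbourhood is connected and has genus at least two. Let $U$ be a relatively compact open collar around $S$ and let $U'$ be a parallel collar with disjoint closure. Form the graph with vertices $gU$, for $g\in \Homeo_0(W)$, in which disjoint sets are adjacent. For $g$ near the identity, both $U$ and $gU$ are adjacent to $U'$. So the graph is connected and $g\mapsto d(U,gU)$ is a length function.

Each set $gU\cap T$ contains an essential simple closed curve of $T$. Otherwise $gS\cap T$ lies in a union of disjoint discs in $T$. The complement of these discs contains a graph isotopic to $\Lambda$, which is then disjoint from $gS$, contrary to assumption.

The fine curve graph of $T$ has the essential simple closed curves as vertices, with disjoint curves adjacent. By J. Bowden, S. Hensel and R. Webb \cite{BHW}, some $f\in\Diff_0(T)$ has positive asymptotic translation length for its metric $d^\dagger$. Extend $f$ to an element of $\ku D(W)$ and pick an essential curve $c\subseteq U\cap T$. Choosing a curve in each vertex along a path, we see that $d^\dagger(c,f^nc)\leqslant d(U,f^nU)+2$. So $d(U,f^nU)$ grows linearly.
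\end{proof}

\begin{proposition}\label{prop:cover}
The same conclusion holds if a connected finite cover $W'$ of $W$ contains a closed orientable non-separating surface $S$.
\end{proposition}

\begin{proof}
Let $u\colon W'\to\mathbb R/\mathbb Z$ be dual to $S$ and constant outside a collar. An isotopy from the identity to $f\in G$ lifts to an isotopy of $W'$, ending at some $f'$. Following it, we lift $u\circ f'-u$ to a compactly supported function $\delta\colon W'\to\mathbb R$. As $W'$ is connected and non-compact, $\delta$ depends only on $f'$. Two choices of $f'$ differ by one of finitely many deck transformations, which changes $\|\delta\|_\infty$ by a bounded amount. The minimum of $\|\delta\|_\infty$ over these choices is a length function.

Take an embedded loop in $W$ that lifts to a loop crossing $S$ once, and a compactly supported flow for which it is a periodic orbit. Our length function grows linearly along this flow.
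\end{proof}

In the remainder of this section, spheres count as incompressible surfaces. We shall use \cite[Theorem 10.6]{Hempel} in the following form. {\em If the fundamental group of a compact orientable irreducible $3$-manifold contains the group of a closed surface of positive genus with finite index, then the manifold is an interval bundle over a closed surface.} Consequently, a compact connected orientable $3$-manifold $R$ is a ball or a punctured collar of $S$ whenever $S$ is an incompressible component of $\partial R$ and $\pi_1(R)$ embeds into $\pi_1(S)$. Indeed, $\pi_1(R)$ is then either trivial or the group of a closed orientable surface.

\begin{lemma}\label{lem:side}
Let a closed connected incompressible surface $S$ separate $W$ into sides $X$ and $Y$. If every graph in $W$ can be isotoped into $X$, then $Y$ is a ball or a trivial side.
\end{lemma}

\begin{proof}
Every finitely generated subgroup of $\pi_1(W)=\pi_1(X)*_{\pi_1(S)}\pi_1(Y)$ is conjugate into $\pi_1(X)$. In particular, one of the two factors equals $\pi_1(S)$. In either case, every finitely generated subgroup of $\pi_1(Y)$ embeds into $\pi_1(S)$.

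Let $K$ be a compact connected triangulated submanifold with $S$ in its interior. A compactly supported isotopy carries $X$ to a submanifold $X'$ whose interior contains the $1$-skeleton of $K$. Then $\partial X'$ meets the $2$-simplices of $K$ in circles. Surger $\partial X'$ along innermost discs until no circles remain. By incompressibility, each surgery merely splits off a sphere. Then discard the components lying inside $3$-simplices.

We obtain a submanifold $X''\supseteq K$ with incompressible boundary that agrees with $X$ outside a compact set. The component $R$ of $X''\cap Y$ containing $S$ is therefore compact, contains $K\cap Y$ and has incompressible boundary. Thus $\pi_1(R)$ embeds into $\pi_1(Y)$ and hence into $\pi_1(S)$. So $R$ is a ball or a punctured collar.
\end{proof}

We shall repeatedly use the following observation. Given a graph $\Lambda$, every arc system can be pushed off a fixed thin regular neighbourhood of $\Lambda$ by three fine diffeomorphisms. Namely, we first perturb it off $\Lambda$, then clear balls around the vertices of a fine subdivision and finally clear tubes around the edges. Now a punctured collar becomes a collar when neighbourhoods of suitable arcs are removed. So arcs can be pushed out of a fixed punctured collar, through either of its two ends, by diffeomorphisms of bounded length.

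\begin{lemma}\label{lem:push}
Let $Y\subseteq W$ be a ball or a trivial side cut off by a surface $S$, and let $C$ be compact. Then every arc system can be moved out of $Y$ by a diffeomorphism of uniformly bounded $\|\cdot\|_C$-length supported in a small neighbourhood of $Y$.
\end{lemma}

\begin{proof}
The case of a ball is clear. Otherwise, fix a punctured collar $R_1$ that is a neighbourhood of $C\cap Y$ in $Y$. Given an arc system $\alpha$, choose a larger punctured collar $R_2$ around $R_1\cup(\alpha\cap Y)$. By Alexander's theorem and uniqueness of collars, the components of $\overline{R_2\setminus R_1}$ are balls or punctured collars of components of $\partial R_1$. Thus one element of $\ku D(W\setminus C)$ pushes $\alpha\cap Y$ into a fixed slight enlargement of $R_1$. Now use the observation above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:arcs}]
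That (1) implies (2) and (3) is standard \cite{LM}. For the other implications, let $C\subseteq W$ be compact. Enclose $C$ in a compact submanifold and compress the boundary of this as long as possible. Each compression adds a $2$-handle or removes a $1$-handle. We thus find a compact submanifold $N_0$ with incompressible boundary and a graph $\Lambda$ so that $C$ can be isotoped into every neighbourhood of $N_0\cup\Lambda$.

Suppose every graph can be isotoped off $\partial N_0$. Any finitely many graphs lie in a connected one, so there is a single component $X$ of $W\setminus\partial N_0$ into which all graphs can be isotoped. Each component of $\partial N_0$ separates $W$, since no loop can meet it exactly once. By Lemma \ref{lem:side}, the components of $W\setminus X$ are balls and trivial sides.

(4a)$\Rightarrow$(1): Here $X$ may be taken disjoint from $N_0$. By Lemma \ref{lem:push}, any arc system can be moved into $X$ by a diffeomorphism of bounded $\|\cdot\|_C$-length. It can then be pushed off a fixed neighbourhood of $N_0\cup\Lambda$ and finally, by a fixed diffeomorphism, off $C$. Its cost is then at most $1$, so Proposition \ref{prop:criterion} applies.

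(4b)$\Rightarrow$(1): By Lemma \ref{lem:push}, it suffices to bound the $\|\cdot\|_C$-cost of arc systems $\alpha$ in the interior of $N$. Suppose first that $N$ is an interval bundle. A diffeomorphism preserving every fibre is a product of boundedly many such maps supported over the discs of a fixed cover of the base, and so has bounded length. Hence Lemma \ref{lem:piping} applies. We choose the lift $\alpha^+$ close to $\partial N$. It can then be pushed through a fixed punctured collar in the trivial side and off $C$, so its cost is bounded.

Suppose instead that $N$ is a spherical space form $M$ minus a small ball, which we centre at a vertex $v$. Identify the interior of $N$ radially with $M\setminus\{v\}$. The open star of each cell of positive dimension is convex in $M$ and so lies in a fixed closed ball of $W$. Thus Theorem \ref{thm:arcs} bounds the cost of $\alpha$.

(2) or (3)$\Rightarrow$(4): By Proposition \ref{prop:surface}, every graph can be isotoped off every closed orientable surface. Suppose (4a) fails for the compact set $C$. Then $X\subseteq N_0$. Adding the complementary balls to $\overline X$, we get a compact manifold $N_1$ with incompressible boundary, to which only trivial sides are attached. In particular, $\pi_1(N_1)=\pi_1(W)$.

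Let $\widehat N$ be obtained by capping off the boundary spheres of $N_1$. By Lemma \ref{lem:side}, every sphere and every incompressible torus in $N_1$ cuts off a ball or a trivial side of $W$, and hence a ball or a punctured collar in $N_1$. So $\widehat N$ is irreducible and its incompressible tori are boundary parallel. By Proposition \ref{prop:cover}, no finite cover of $\widehat N$ contains a closed orientable non-separating surface.

Every closed $3$-manifold with infinite fundamental group has a finite cover with positive first Betti number, by geometrisation and Agol's theorem \cite{AFW}. So, if $\widehat N$ is closed, it is spherical. Otherwise, by Thurston's theorem, $\widehat N$ is Seifert fibred or has hyperbolic interior. A Seifert manifold with non-empty incompressible boundary is either an interval bundle or is finitely covered by $S^1\times F$ with $F$ of positive genus, and the latter contains a non-separating torus. In the hyperbolic case we use \cite[Theorem 1.1]{CLR}, by which a compact $3$-manifold with non-empty incompressible boundary and hyperbolic interior either is covered by the product of a closed surface and an interval or has a finite cover containing a closed orientable non-separating surface.

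Thus $\widehat N$ is spherical or an interval bundle. It is not a product, since then every compact subset of $W$ would lie in a punctured collar and (4a) would hold. Drilling out arcs that join the components of $\partial N_1$, we obtain a manifold $N$ as in (4b).
\end{proof}

\section{Pairs of forests in spherical space forms}\label{sec:forests}

Let $M=S^3/\Gamma$, where $\Gamma\leqslant {\sf SO}(4)$ acts freely. We first construct the cell decomposition, together with a notion of length for paths that distinguishes shortest paths in different homotopy classes. Fix $o\in S^3$ and let $Z=\Gamma o\cup-\Gamma o=\{\zeta_1,\ldots,\zeta_p\}$. Put
$$
n_v(z)=\#\big\{g\in\Gamma\;\big|\;\langle gv,z\rangle\langle gv,o\rangle<0\big\},
$$
which we consider only when $o$ and $z$ lie on none of the great spheres $(gv)^\perp$.

\begin{lemma}\label{lem:walls}
If $z\notin Z$ and $1\neq\gamma\in\Gamma$, then $n_v(z)\neq n_v(\gamma z)$ for some $v$.
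\end{lemma}

\begin{proof}
The average of $n_v(z)$ over $v\in S^3$ is $|\Gamma|\,d(z,o)/\pi$, so we may assume that $d(z,o)=d(\gamma z,o)$. The projections of $o$ and $\gamma\inv o$ to $z^\perp$ are then distinct and have the same non-zero norm. So there is a generic $v\in z^\perp$ with $\langle v,o\rangle>0>\langle\gamma v,o\rangle$. As we pass from $v-\epsilon z$ to $v+\epsilon z$, only the terms $g=\pm1$ change in $n_v(z)$ and only the terms $g=\pm\gamma$ change in $n_v(\gamma z)$. The first number decreases and the second increases.
\end{proof}

Choose $\epsilon$ so that the $3\epsilon$-balls around the points of $Z$ are disjoint. By compactness, finitely many vectors $v_1,\ldots,v_k$ serve in Lemma \ref{lem:walls} for all $\gamma$ and all $z$ with $d(z,Z)\geqslant\epsilon$. The {\em walls} $(gv_i)^\perp$ cut $S^3$ into convex {\em chambers}. Adding more vectors, we may assume that the closed stars of all cells embed into $M$. This is our cell decomposition. Let $O$ be the chamber containing $o$.

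The function $\rho_0=\sum_i(|\Gamma|+1)^in_{v_i}$ is constant on chambers. Moreover, $\rho_0(c)=\rho_0(\gamma c)$ with $\gamma\neq1$ forces $c$ to lie in the $\epsilon$-ball around some $\zeta_j$. Set $\rho(c)=\rho_0(c)+j/2p$ for the chambers in this ball and $\rho(c)=\rho_0(c)$ for chambers in no such ball. Then $\rho$ is injective on every $\Gamma$-orbit.

A step $c\to c'$ between adjacent chambers {\em descends} if it crosses a wall separating $c$ from $o$. In that case $\rho(c)\geqslant\rho(c')+\frac12$. If $\gamma c\to\gamma c'$ descends too, then $\rho_0$ drops by the same integer along both steps, whence
$$
\rho(c)<\rho(\gamma c)\quad\Leftrightarrow\quad\rho(c')<\rho(\gamma c').
$$
So, for every step $e$ between adjacent chambers of $M$, there is a strictly increasing function $\Phi_e\colon\mathbb R\to\mathbb R$ with $\Phi_e(r)\geqslant r+\frac12$ and so that $\Phi_e(\rho(c'))=\rho(c)$ for all descending lifts $c\to c'$ of $e$.

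An {\em itinerary} is a sequence $e_1\cdots e_n$ of consecutive steps in $M$ ending in the image of $O$. We identify it with its lift ending in $O$ and define its {\em rank} to be
$$
\Phi_{e_1}\circ\cdots\circ\Phi_{e_n}\big(\rho(O)\big).
$$
The following properties are immediate.
\begin{itemize}
\item[(R1)] An itinerary with $n$ steps has rank at least $n/2$.
\item[(R2)] Replacing a terminal part by one of smaller, respectively equal, rank decreases, respectively preserves, the rank.
\item[(R3)] A descending itinerary from $c$ has rank $\rho(c)$. Hence two descending itineraries of equal rank that start in the same chamber of $M$ also start in the same chamber of $S^3$.
\end{itemize}

A {\em theta graph} is a union of finitely many arcs, called {\em strands}, which run from a common initial vertex to a common final vertex in the image of $O$, are otherwise disjoint and are in general position with respect to the cells. Each strand has an itinerary. Marking a point on each strand divides the graph into an upper and a lower star. The graph {\em carries} $(Y_1,Y_2)$ if, for all neighbourhoods $V_1$ and $V_2$ of these stars, there is $g\in\Homeo_0(M)$ with $gY_i\subseteq V_i$. This is independent of the marks and is invariant under isotopy.

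Every pair as in Theorem \ref{thm:forests} is carried by some theta graph. Indeed, enlarge the forests to trees, pull the two trees apart at each common point by inserting a short edge, and contract each tree to a point.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Suppose a theta graph carries $(Y_1,Y_2)$ and a crossing change is made between strands $x=x_1x_2$ and $y=y_1y_2$, both divided at the crossing. If $x=y$, assume that $x_1$ ends before $y_1$ does. Then the new graph carries $(Y_1,Y_2)$ once we add a strand running alongside $x_1y_2$. This strand may be taken arbitrarily close to $x_1y_2$ and on any side of it.
\end{lemma}

\begin{proof}
Place the marks near the final vertex. The old strand $x$ is isotopic to the new one with a small loop around $y$ inserted at the crossing. Slide this loop along $y_2$ past the mark, trailing a doubled thread along an arc $t$ parallel to $y_2$. Adjoin $t$ to the graph as an edge from $x$ to the lower star and mark it near its lower end. We now have an upper and a lower tree, into whose neighbourhoods $Y_1$ and $Y_2$ can be moved. This remains so when the upper end of $t$ is slid along $x_1$ to the initial vertex and its lower end is slid to the final vertex.
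\end{proof}

We call this operation an {\em exchange}. When $x\neq y$, we are free to add either $x_1y_2$ or $y_1x_2$.

Now let $s$ be an itinerary containing consecutive chambers $c_0,\ldots,c_m$, which either go half-way around an edge $e$ or satisfy $m=2$ and $c_2=c_0$. To {\em reroute} a strand with itinerary $s$ is to replace this passage by the one going the other way around $e$, respectively, to cancel it. An exchange is {\em internal} if it occurs between strands with itinerary $s$, both at the same position $c_i$ of this passage.

\begin{lemma}\label{lem:reroute}
All strands with itinerary $s$ can be rerouted by isotopies and finitely many exchanges, without changing other itineraries. Every exchange involves a strand with itinerary $s$ at a position $c_i$ with $0<i<m$. For the non-internal exchanges, any rule for choosing the new strand may be prescribed, as long as it never produces the itinerary $s$.
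\end{lemma}

\begin{proof}
We first arrange that, for each $0<i<m$, the segments at position $c_i$ of the strands with itinerary $s$ form a braid. Identify the closed chamber with $D^2\times[0,1]$, so that these segments run from the top to the bottom and have generic projection to $D^2$. Keeping the projections fixed, deform the heights linearly to generic strictly decreasing functions. All other segments are dragged along inside the chamber. At most one crossing change occurs over each double point. When it does, we add the strand that first follows the branch ending up on top and then follows the other. Its new segment is carried along with these two pieces, joined by a vertical drop, and so is also decreasing in the end.

Later crossings now involve finite bundles of parallel segments. But a segment created at a given double point passes through neither bundle there, as its final heights decrease. So each double point requires only finitely many exchanges. All of these are internal, and the new strands are parallel to old ones in the other chambers, so the braids already arranged persist.

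By an isotopy preserving each face, we now slide all the braiding back into $c_0$. We may then assume that the passages of the strands $x$ with itinerary $s$ cut off pairwise disjoint discs $E_x$ in $c_1\cup\cdots\cup c_{m-1}$. These are sectors of meridian discs of $e$ in the first case and half-discs based on a face in the second.

Treat one such $x$ at a time. A point where a strand $y$ pierces $E_x$ is removed by pushing $x$ over $y$ inside $E_x$ and inside that chamber, thereby shrinking $E_x$. This is a non-internal exchange. We place the new strand on the side of $x$ away from $E_x$, so that its only piercing points are copies of those of $x$ and $y$. First remove the finitely many points where $x$ itself pierces $E_x$. After that, each exchange replaces a strand with $j$ piercing points by two strands with fewer than $j$, so the process terminates. Once $E_x$ is not pierced, we isotope $x$ across it.
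\end{proof}

The shortening of galleries below follows the pattern of Tits' solution to the word problem for Coxeter groups, in the form valid for hyperplane arrangements \cite{Deligne}. The point is to control the strands that are created along the way.

\begin{proof}[Proof of Theorem \ref{thm:forests}]
By (R1), it suffices to find a theta graph carrying $(Y_1,Y_2)$ in which every strand has rank at most $\max\rho$. The {\em tail} of an itinerary is its longest descending terminal part. If the tail starts at the chamber $z$ of $S^3$, the {\em type} of the itinerary is its lifted initial part up to that point, and its {\em complexity} is the pair $(\text{rank},\rho(z))$, ordered lexicographically. The type determines the complexity and, by (R1), only finitely many types lie below any given complexity.

Let $\tau$ be a type of maximal complexity occurring in the graph, with last chamber $z$, and suppose its rank exceeds $\max\rho$. It is enough to eliminate $\tau$, while creating no new types except ones of smaller complexity.

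We apply Lemma \ref{lem:reroute} only to itineraries of type $\tau$ and only with $c_1,\ldots,c_{m-1}$ in the tail. So in a non-internal exchange, $x=x_1x_2$ has type $\tau$ and $x_2$ descends. We use the following rule.
\begin{itemize}
\item If $x_2$ and $y_2$ have different ranks, keep the one of smaller rank. By (R2), the new strand has smaller rank than $x$. This covers the case $x=y$.
\item If the ranks agree and $y_2$ does not descend, add $x_1y_2$. Its rank is that of $x$, but its tail has smaller rank than $y_2$, so its complexity is smaller.
\item If the ranks agree and $y_2$ descends, add $y_1x_2$. By (R3), $x_2$ and $y_2$ start in the same chamber of $S^3$, so the new strand has the same type as $y$.
\end{itemize}
In the last case, $y_1$ and $x_1$ will have different itineraries in all our applications, since the exchange would otherwise be internal. So the rule is admissible.

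\medskip
\noindent{\em Claim.} Let $\pi\pi'$ be a descending itinerary from $z$, where $\pi$ has $j$ steps. We can arrange that every tail of type $\tau$ beginning with $\pi$ equals $\pi\pi'$, without creating any new initial segment of $j$ steps among the tails of type $\tau$.
\medskip

We argue by induction on the length of $\pi'$, which is the number of walls separating the last chamber $c$ of $\pi$ from $o$. If it is zero, there is nothing to prove. Otherwise, let $b$ be the first step of $\pi'$. The descending steps from $c$ correspond to those vertices of the dual polytope of $c$ that lie in an open half-space. They therefore form a connected graph, two steps being adjacent when their faces share an edge. We eliminate the steps $a\neq b$ one by one, keeping the remaining graph connected.

Let $a'$ be a remaining neighbour of $a$ and let $e$ be the shared edge. Every wall through $e$ separates $c$ from $o$, so both passages half-way around $e$ descend. By induction, we can arrange that all tails of type $\tau$ beginning with $\pi a$ coincide and continue half-way around $e$. Rerouting makes them begin with $\pi a'$. The exchanges used occur after at least $j+1$ steps of the tail. So any new strand of type $\tau$ from a non-internal exchange shares these $j+1$ steps with an existing tail, which does not begin with $\pi a$. Thus $\pi a$ disappears and no previously eliminated continuation of $\pi$ returns. When only $\pi b$ remains, one more use of the induction hypothesis proves the claim.

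By (R3), an itinerary of type $\tau$ does not descend. Its step $z'\to z$ preceding the tail is therefore the reverse of a descending step. Using the claim with $j=0$, we arrange that all tails of type $\tau$ coincide and begin with $z\to z'$. Cancelling the passage $z',z,z'$ by Lemma \ref{lem:reroute} lowers the rank by (R2) and eliminates $\tau$.
\end{proof}

\section{Speeding up isotopies}

We now prove Theorem \ref{thm:arcs}. Let $H=M\setminus M^{(1)}$ and let $\F\subseteq H$ be the union of the open faces. As $H$ is an open handlebody cut into balls by $\F$, we may write
$$
H=\Sigma\times(-3,3)\qquad\&\qquad\F=\delta\times(-3,3),
$$
where $\Sigma$ is an open surface cut into discs by a family $\delta$ of lines. Let $\ku P$ be the group of compactly supported diffeomorphisms of $H$ preserving $\F$. Links will be closed $1$-manifolds in $H$ transverse to $\F$.

A {\em finger} on a link $\alpha$ is a disc meeting $\alpha$ in exactly an arc of its boundary, of one of two kinds. A {\em plain finger} is a ribbon in $H$ meeting $\F$ in at most one cross-section. A {\em lasso} is a ribbon inside a chamber leading to a small meridian disc of an edge. A {\em round} pushes $\alpha$ across finitely many disjoint fingers. Thinning the fingers changes the result only by an element of $\ku P$.

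Let $\ell(\alpha,\beta)$ be the least number of rounds and inverse rounds leading from $\alpha$ to $\beta$, where links are taken modulo $\ku P$. For $f\in\ku D(M\setminus M^{(0)})$, set
$$
|f|=\sup_\alpha\ell(\alpha,f\alpha),
$$
where the supremum is over those $\alpha$ for which both $\alpha$ and $f\alpha$ are links. Since small perturbations of a link are effected by $\ku P$, this is subadditive. From now on, costs refer to $|\cdot|$.

The {\em height} of a rooted forest in $H$ is the largest number of crossings with $\F$ along a simple path from a root. Suppose a forest $X$ is obtained from $X_0$ by attaching a forest $X_1$, each component along at most one point. Then $X$ is moved into any neighbourhood of $X_0$ and finitely many points outside $\F$ by a diffeomorphism supported arbitrarily close to $X_1$. Thus
\begin{equation}\label{eq:retract}
\cost(X)\leqslant\cost(X_0)+2\,\cost(X_1).
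\end{equation}

\begin{lemma}\label{lem:finite}
If $f$ has compact support in a product collar of $\F$, or is sufficiently fine within a given compact subset of $H$, then $|f|\leqslant4$. Forests of height $h$ have cost at most $8h$. Finally, $|f|<\infty$ for all $f\in\ku D(M\setminus M^{(0)})$.
\end{lemma}

\begin{proof}
Consider a link $\alpha$ and a slab $\F\times[0,1]$ in the collar, with $\F=\F\times\{0\}$. By an isotopy inside the slab, put all local minima of $\alpha$ below the middle level and all local maxima above it. Pulling the minima down through the bottom is one round, after which the position relative to the bottom is that of $\alpha$ relative to the middle level. The same holds for the maxima and the top. So $\ell(\alpha,\sigma\alpha)\leqslant2$ for a diffeomorphism $\sigma$ shifting the top to the bottom over a large compact set. If $f$ is supported in the collar, then $\sigma f\sigma\inv\in\ku P$ for a suitable such $\sigma$, whence $|f|\leqslant4$. A sufficiently fine diffeomorphism is the product of such an $f$ and an element of $\ku P$. The bound for forests follows from \eqref{eq:retract}.

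By fragmentation, it remains to treat $f$ supported in a small open ball $Q$ around an interior point of an edge. Let $R$ be a half-disc of $Q$ bounded by the edge and otherwise lying in a chamber. One round of lassos along disjoint arcs in $R$ moves a generic link $\alpha$ off $R$, and similarly for $f\alpha$. The two resulting links differ by a diffeomorphism supported in $Q$. Conjugating by an embedding of $Q$ into $Q\setminus R$ that fixes both links, we may take it to be supported in $Q\setminus R$. But compact subsets of $Q\setminus R$ are moved by $\ku P$ arbitrarily close to a fixed arc going around the edge, and this arc has finite cost.
\end{proof}

Let $A(h)$ be the supremum of the costs of arc systems in $H$ all of whose components cross $\F$ at most $h$ times. This is where Theorem \ref{thm:forests} enters.

\begin{lemma}\label{lem:sublinear}
$A(h)=o(h)$.
\end{lemma}

\begin{proof}
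Fix $N\geqslant 1$. Let $\Omega\subseteq\Sigma$ be the graph dual to $\delta$ and let $\Theta$ be a finite subtree of its universal cover containing the ball of radius $N$ around some lift of each vertex. As $\pi_1(\Omega)$ is left-orderable, the fibres of $\Theta\to\Omega$ can be ordered consistently along edges. So this map lifts to an embedding onto a tree $Y_1\subseteq\Omega\times[-1,1]$ that is horizontal near its vertices. Let $Y_2$ be the union of the segments $\{v\}\times[-1,1]$ over the vertices $v$ of $\Omega$.

By Theorem \ref{thm:forests}, Lemma \ref{lem:finite} and general position, there are $g\in\ku D(M\setminus M^{(0)})$ and neighbourhoods $V_i$ of $Y_i$ so that all compact subsets of $gV_1$ and of $gV_2$ have cost at most $8D$. These data depend only on $N$.

Let $\alpha$ be an arc system as in the definition of $A(h)$. In the piping construction, choose $\prec$ so that points followed by fewer crossings with $\F$ are smaller, and choose the discs $R_i$ to meet $\delta$ in cross-sections. By Lemma \ref{lem:piping}, it suffices to bound $\cost(\alpha^+)$.

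Define an abstract forest $T$ as follows. Start with $\alpha$, attach at each point $x_i$ a copy of the terminal segment of $\alpha$ from $y_i$ onwards, and repeat this at all copies of the points $x_j$ that arise. Since $y_i\prec x_i$, the forest is finite and has height at most $h$. It maps to the diagram $a_0$. Cut it into layers $L_0,K_1,L_1,K_2,\ldots$, at most $2h/N+3$ in all and each hanging from the previous one, where the $L_j$ have height at most $N$ and the $K_j$ consist of short segments avoiding $\delta$ and the double points.

Applying an element of $\ku P$, we may assume that $a_0$ is very close to $\Omega$ and that the double points and the $K_j$ are very close to its vertices. Lift each component of each $L_j$ alongside $Y_1$, and let the heights interpolate along the $K_j$. After a perturbation, $T$ is embedded in $H$ with $L_j\subseteq V_1$ and $K_j\subseteq V_2$. Moreover, it is a {\em cable} of $a_0$. By this we mean that near each double point its pieces are horizontal, at distinct heights and exactly over the diagram, while elsewhere they are sections of the vertical thickening of a thin band around the diagram. By \eqref{eq:conj} and \eqref{eq:retract},
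$$
\cost(T)\leqslant2|g|+16D\,(2h/N+3).
$$

We claim that $\cost(\alpha^+)\leqslant\cost(T)$. Set $T_0=T$. Suppose $T_{i-1}$ is a cable of $a_{i-1}$ in which, for every $j\geqslant i$, each copy of $x_j$ carries a copy of the terminal segment of $a_{i-1}$ from $y_j$ onwards. The pieces over $t_i$ form a braid with free ends, so an element of $\ku P$ makes them all horizontal. Now replace each copy of the chord at $x_i$, together with the copy of $t_i$ attached to it, by the detour around $t_i$ at the same height. This gives a cable $T_i$ of $a_i$ with the corresponding property. Narrowing the detours in their own horizontal planes is effected by $\ku P$ and brings $T_i$ arbitrarily close to the straightened $T_{i-1}$. Hence $\cost(T_i)\leqslant\cost(T_{i-1})$. Finally, $T_n$ is a single copy of $a_n$ and so agrees with $\alpha^+$ modulo $\ku P$, which proves the claim.

It follows that $\limsup_hA(h)/h\leqslant96D/N$. As $D$ is independent of $N$, we are done.
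\end{proof}

Let $\Delta\subseteq H$ be a finite union of disjoint discs transverse to $\F$, and call the components of $\Delta\setminus\F$ {\em regions}. We say that $\Delta$ has {\em depth} at most $h$ if each disc has a region meeting its boundary from which all its other regions are reached by crossing at most $h$ curves of $\Delta\cap\F$.

\begin{lemma}\label{lem:discs}
If $\Delta$ has depth at most $h$, then $\cost(\Delta)\leqslant18A(h)+288$.
\end{lemma}

\begin{proof}
Consider first a forest $T$ of height at most $h$. Thicken it to a union of ribbon discs $E$ and then to a product $E\times[0,1]$ compatible with $\F$. Let $(\psi_t)$ be a flow on $E$ transverse to $\F$ and directed towards the roots. For large $\lambda$, the embedding $(x,t)\mapsto(\psi_{\lambda t}(x),t)$ of $E\times[0,1]$ has $T$ in its bottom and has its top disjoint from $\F$, while its vertical segments cross $\F$ at most $h$ times. By Lemmas \ref{lem:tubes} and \ref{lem:finite}, $T$ is moved off $\F$ by a diffeomorphism of length at most $3(A(h)+16)$. So $\cost(T)\leqslant6A(h)+96$.

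Now pick a point on each circle of $\Delta\cap\F$. In each region, join the points on its inner boundary circles by a star to the point on its outer circle, or to $\partial\Delta$ if there is no outer circle. This gives a forest $T^*$ of height at most $h$ rooted on $\partial\Delta$. A diffeomorphism supported near $T^*$ moves $\Delta$ into the surface $\Delta'$ obtained by slitting $\Delta$ along $T^*$. The slits disconnect no region and turn all circles into arcs. So $\Delta'$ is moved by $\ku P$ arbitrarily close to a forest of height at most $h$. The lemma follows from \eqref{eq:conj}.
\end{proof}

\begin{lemma}\label{lem:peak}
Let $c$ be the largest number of faces around an edge. If $\ell(\alpha,\beta)\leqslant n$, then
$$
\ell(\alpha,\beta)\leqslant 36A(cn)+578.
$$
\end{lemma}

\begin{proof}
Given two rounds starting at the same link, we can make their fingers disjoint by thinning and general position, and then perform both, in either order. Applying this repeatedly, as in the Reidemeister--Singer theorem, we find a link that is obtained from each of $\alpha$ and $\beta$ by at most $n$ rounds, with no inverse rounds. It is therefore enough to show that $\ell(\alpha_0,\alpha_n)\leqslant18A(cn)+289$ for any sequence of rounds $\alpha_0\to\cdots\to\alpha_n$.

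We first remove the lassos. We construct links $\gamma_j$, obtained from $\alpha_j$ by one round and from $\alpha_0$ by at most $cj$ rounds of plain fingers, starting with $\gamma_0=\alpha_0$. Make the fingers of $\alpha_j\to\alpha_{j+1}$ disjoint from those of $\alpha_j\to\gamma_j$. Inside each lasso $E$ of the former round, choose a smaller concentric meridian disc and join it to $\partial E$ by a short ribbon next to the ribbon of $E$. This is a lasso $E'$ on $\alpha_{j+1}$, and $E\setminus E'$ is a ribbon in $H$ crossing $\F$ at most $c$ times. Let $\gamma_{j+1}$ result from pushing $\alpha_{j+1}$ across all the $E'$ and all the fingers of $\alpha_j\to\gamma_j$. Then $\gamma_{j+1}$ also results from pushing $\gamma_j$ across the ribbons $E\setminus E'$ and the plain fingers of $\alpha_j\to\alpha_{j+1}$, which takes at most $c$ plain rounds.

We next show that, modulo $\ku P$, the effect of $h$ plain rounds is to push the initial link across a union $\Delta$ of disjoint discs of depth at most $h$. Suppose this holds and that one more plain round is performed. The core of a new finger starts on $\partial\Delta$ or outside $\Delta$, and we may assume that it otherwise meets $\Delta$ only in transverse interior points. Remove these by pushing $\Delta$ along the core and beyond its tip, in nested thin tubes. Each tube adds at most one circle to $\Delta\cap\F$, bounding a new innermost region. Then adjoin the suitably thinned fingers to $\Delta$. The depth grows by at most one.

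Pushing a link across $\Delta$ is effected by a diffeomorphism supported arbitrarily close to $\Delta$. So, by Lemma \ref{lem:discs}, $\ell(\alpha_0,\gamma_n)\leqslant18A(cn)+288$, while $\ell(\gamma_n,\alpha_n)\leqslant1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
By Lemma \ref{lem:sublinear}, there is $n_0$ so that $36A(cn)+578<n$ for all $n>n_0$. Lemma \ref{lem:peak} then shows that every finite value of $\ell$ is at most $n_0$.

After a perturbation, a given arc system lies in a link $\alpha$ bounding disjoint thin ribbons. This link is isotopic in $M\setminus M^{(0)}$ to a link $\beta$ inside one chamber. By Lemma \ref{lem:finite}, $\ell(\alpha,\beta)$ is finite and hence at most $n_0$. Every finger lies in the open star of a cell of positive dimension, so a round is effected by one diffeomorphism for each such cell. An element of $\ku P$ is a product of one diffeomorphism in a collar of each face and one in each chamber. Since the initial perturbation fragments similarly, the total number of factors is bounded.
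\end{proof}

Let us remark that Theorem \ref{thm:arcs} and the proof of Lemma \ref{lem:thin} also bound the fragmentation norm of \cite{MR} on $\Homeo_0(M)$ for the closed manifold $M$ itself.

\section{Contractible manifolds and a counterexample}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $W$ be contractible. Every incompressible closed surface in $W$ is a sphere, and every sphere bounds a compact contractible submanifold, hence a ball. So the submanifold $N_0$ from the proof of Theorem \ref{thm:main} lies in a union of disjoint balls. Every compact set can thus be isotoped arbitrarily close to a graph, and (4a) follows by general position.

Now let $W=W_1\#W_2$, where $W_1$ and $W_2$ are contractible and not homeomorphic to $\mathbb R^3$, and let $S$ be the connecting sphere. Suppose every graph can be isotoped off $S$. Then all graphs can be isotoped into the same side and, by Lemma \ref{lem:side}, the other side is trivial. So, for some $i$, every compact subset of $W_i$ lies in a compact connected submanifold bounded by spheres and hence in a ball. By M. Brown's theorem on increasing unions of open cells \cite{Brown}, $W_i$ is homeomorphic to $\mathbb R^3$, which is a contradiction. Thus Proposition \ref{prop:surface} provides an undistorted element.
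\end{proof}

Taking $W_1$ and $W_2$ to be Whitehead manifolds, we obtain a simply connected counterexample to Question \ref{q2}. It is homotopy equivalent to $S^2\times\mathbb R$, which satisfies (4a). So strong distortion is not determined by the homotopy type of an open $3$-manifold.

\end{document}
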